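\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Zh}{\mathbb Z[\tfrac12]}
\newcommand{\Ext}{\mathrm{Ext}}

\title{\bf Homotopy Groups of Commuting Elements in $SU(2)$, $U(2)$ and $SO(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Away from the prime $2$, we express every higher homotopy group of the spaces of commuting
$n$-tuples in $SU(2)$, $U(2)$ and $SO(3)$ as a sum of homotopy groups of spheres, with a closed
formula for the multiplicities. Integrally, the loop space of $Hom(\Z^n,SU(2))$ is shown to be a
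product of $n$ loop suspensions.
\end{abstract}

\section{Introduction}

The subject of this paper is the higher homotopy groups of
$$M_n(G)=Hom(\Z^n,G)\subset G^n,\qquad G=SU(2),\ U(2),\ SO(3),$$
in every degree and for every $n$.

The components of these spaces and their fundamental groups were found by Torres-Giese and
Sjerve~\cite{TS}. For $SU(2)$ and $U(2)$ there is one component. For $SO(3)$, each component that
misses the trivial homomorphism is a copy of $S^3/Q_8$, and so has the higher homotopy groups of
$S^3$. What remains to be understood is the component $M_n^+(G)$ of the trivial homomorphism, which
is singular for $n\ge2$. Away from $2$, its homotopy groups are governed by one polynomial.

\begin{definition}\label{def}
Put
$$Q_n(t)=\sum_{m\ge0}(-1)^m\left[\binom{n}{2m}t^m+\binom{n}{2m-1}t^{m+1}\right],$$
and let $m_1(n),m_2(n),\dots$ be the integers determined by
$$\prod_{d\ge1}(1-t^d)^{m_d(n)}=Q_n(t).$$
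\end{definition}

A closed formula for $m_d(n)$ is given in Proposition~\ref{roots}. Write $LS^2$ for the free loop
space of $S^2$. We prove:

\begin{theorem}\label{main}
There are connected spaces $F_0=S^2$, $F_1\simeq LS^2$, $F_2,\dots$, each built from the preceding
one by Proposition~\ref{recursion}, such that the following hold for all $n\ge1$.
\begin{enumerate}
\item With no primes inverted,
$$\Omega M_n(SU(2))\simeq\Omega\Sigma F_0\times\Omega\Sigma F_1\times\cdots\times\Omega\Sigma F_{n-1}.$$
\item After localization away from $2$, every $\Sigma F_j$ is a wedge of spheres, and
$$\Omega M_n(SU(2))\simeq\prod_{d\ge1}\bigl(\Omega S^{d+1}\bigr)^{m_d(n)}.$$
\item For $G=SU(2)$, $U(2)$ or $SO(3)$ and every $i\ge2$,
$$\pi_i(M_n^+(G))\otimes\Zh\ \cong\ \bigoplus_{d=1}^{i-1}\bigl(\pi_i(S^{d+1})\otimes\Zh\bigr)^{m_d(n)}.$$
\end{enumerate}
\end{theorem}

For commuting triples, for instance, the sixth group is $\Zh^{144}\oplus(\Z/3)^9$.

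The theorem has two limits. At the prime $2$, part 2 is false for $n\ge2$. We find the integral
homotopy type for $n=2$ (Example~\ref{pairs}), but for $n\ge3$ we do not decompose the factors of
part 1 any further at that prime. Also, the method does not reach simple groups of rank at least
two (Remark~\ref{observations}).

\begin{remark}\label{method}
The proof rests on two facts. The first is that forgetting one entry of a commuting tuple in
$SU(2)$, though not a fibration, has a suspension as its homotopy fibre. The second is that the
cohomology of $M_n(SU(2))$ is a Koszul algebra in characteristic different from $2$. The other two
groups reduce to $SU(2)$, as in~\cite{TS}, through the covering maps
$$M_n(SU(2))\to M_n^+(SO(3)),\qquad M_n(SU(2))\times\R^n\to M_n(U(2))$$
provided by~\cite[Lemma 2.2]{Go}.

Splitting a loop space by forgetting one coordinate at a time is familiar from configuration
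spaces~\cite{CG}. The use of Koszul duality to find loop space homology follows Berglund~\cite{Be}.
Decompositions of the same shape are known for highly connected manifolds~\cite{BB,BT}.
\end{remark}

\begin{remark}
The space $M_n(G)$ is the moduli space of based flat $G$-bundles on the $n$-torus, and its homology
has received much more attention than its homotopy groups. Its study began with Adem and
Cohen~\cite{AC}. Baird~\cite{Ba} described the cohomology of $M_n^+(G)$ when the order of the Weyl
group is inverted, and Gritschacher and Hone~\cite{GH} determined its torsion primes. For $SU(2)$
the homotopy type is known after one suspension~\cite{BJS,Cr}.

As for homotopy groups, the calculation of $\pi_1$ in~\cite{TS} was extended to all compact groups
by G\'omez, Pettet and Souto~\cite{GPS}. Adem, G\'omez and Gritschacher~\cite{AGG} computed $\pi_2$
for commuting pairs, and for all $n$ in the unitary and symplectic groups. Kishimoto and
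Takeda~\cite{KT1} proved rational hyperbolicity, and with Tsutaya~\cite{KTT} they studied the effect
on rational homotopy of the map from $M_n^+(G)$ to the space of maps between classifying spaces.
We know of no earlier calculation in all degrees, even rationally, for a fixed non-abelian compact
connected group and arbitrary $n$.
\end{remark}

Section~2 describes $M_n(SU(2))$ and proves the integral splitting. Section~3 completes the proof of
Theorem~\ref{main} and draws a consequence for mapping spaces. In Section~4 we evaluate the
multiplicities and present the rational homotopy Lie algebra. For localization, and for the theorems
of Bott--Samelson, James and Hilton--Milnor, we refer to~\cite{N}.

\section{The Spaces $M_n(SU(2))$}

From now on $M_n=M_n(SU(2))$, with base point $\vec1=(1,\dots,1)$, and $M_0$ is a point. Regard
$SU(2)=S^3$ as the unit quaternions and $S^2$ as the purely imaginary ones. Let
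$T^n=(\R/2\pi\Z)^n$ and $X_n=S^2\times T^n$. Define $\varphi_n:X_n\to M_n$ and a free involution
$\tau$ of $X_n$ by
$$\varphi_n(v,\theta_1,\dots,\theta_n)=(e^{\theta_1v},\dots,e^{\theta_nv}),\qquad
\tau(v,\theta_1,\dots,\theta_n)=(-v,-\theta_1,\dots,-\theta_n).$$
An element of $S^3-\{\pm1\}$ is uniquely of the form $e^{\theta v}$ with $v\in S^2$ and
$0<\theta<\pi$, and its centralizer is the circle $C_v=\{e^{sv}:s\in\R\}$. Hence $\varphi_n$ is onto.
It identifies $M_n$ with the space obtained from $X_n/\tau$ by collapsing, each to its own point,
the $2^n$ projective planes on which every $\theta_j$ is $0$ or $\pi$. This is the analogue of the
description of $M_n^+(SO(3))$ in~\cite{TS}.

Let $q:M_{n+1}\to M_n$ forget the last entry. The next statement is a rank one form of the
decomposition over a Weyl alcove used in~\cite{KT2}. We need it as a decomposition over $M_n$.

\begin{proposition}\label{cylinder}
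The space $M_{n+1}$ is the double mapping cylinder of
$$M_n\xleftarrow{\ \varphi_n\ }X_n\xrightarrow{\ \varphi_n\ }M_n.$$
The map $q$ is the identity on both ends and is $\varphi_n$ on each level of the cylinder.
\end{proposition}

\begin{proof}
Map the two copies of $M_n$ to $M_n\times\{1\}$ and $M_n\times\{-1\}$. Map $X_n\times[0,\pi]$ to
$M_{n+1}$ by $(x,\theta)\mapsto(\varphi_n(x),e^{\theta v})$, where $v$ is the first coordinate of
$x$. If the last entry of a commuting tuple is $e^{\theta v}$ with $0<\theta<\pi$, then the other
entries lie in $C_v$, so the tuple comes from exactly one point of $X_n\times(0,\pi)$. We thus have
a continuous bijection from the double mapping cylinder, which is compact, to the Hausdorff space
$M_{n+1}$.
\end{proof}

By induction, $M_n$ has the homotopy type of a finite complex. Since $X_n$ is connected, van Kampen's
theorem also recovers the fact, proved in~\cite{TS}, that $M_n$ is simply connected.

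Let $PM_n$ be the space of paths in $M_n$ starting at $\vec1$, and let
$$F_n=\{(x,\gamma)\in X_n\times PM_n\ :\ \gamma(1)=\varphi_n(x)\}$$
be the homotopy fibre of $\varphi_n$. It has the homotopy type of a CW complex. It is connected,
because $X_n$ is connected and $M_n$ is simply connected. The involution $\tau$ acts on it through
the first coordinate.

\begin{theorem}\label{fibre}
The homotopy fibre of $q:M_{n+1}\to M_n$ is $\Sigma F_n$, and
$$\Omega M_{n+1}\simeq\Omega M_n\times\Omega\Sigma F_n.$$
\end{theorem}

\begin{proof}
The homotopy fibre is $M_{n+1}\times_{M_n}PM_n$. The surjection
$$M_n\sqcup(X_n\times[0,\pi])\sqcup M_n\to M_{n+1}$$
is proper, so it remains a quotient map after pulling back along $PM_n\to M_n$. By
Proposition~\ref{cylinder}, the homotopy fibre is therefore the double mapping cylinder of
$PM_n\leftarrow F_n\to PM_n$. (This is an instance of Puppe's theorem~\cite{Pu}.) Collapsing each of
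the two contractible ends gives a homotopy equivalence to the unreduced suspension of $F_n$.

Appending the entry $1$ defines a pointed section of $q$. Multiplying the loops on this section with
the loops on the inclusion of the fibre gives a map
$\Omega M_n\times\Omega\Sigma F_n\to\Omega M_{n+1}$. It is an isomorphism on homotopy groups, by the
split exact sequence of $q$.
\end{proof}

The spaces $F_n$ can be constructed without mention of commuting elements.

\begin{proposition}\label{recursion}
The space $F_0$ is $S^2$ with the antipodal involution. The space $F_{n+1}$ is equivalent to the
homotopy fibre of
$$\psi:F_n\times T^1\to\Sigma F_n,\qquad
\psi(y,\theta)=\begin{cases}[y,\theta],&0\le\theta\le\pi,\\ [\tau y,-\theta],&-\pi\le\theta\le0,\end{cases}$$
where the suspension is unreduced and has parameter in $[0,\pi]$. Its involution is induced by
$(y,\theta)\mapsto(\tau y,-\theta)$.
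\end{proposition}

\begin{proof}
The composite $q\varphi_{n+1}$ is the projection $X_n\times T^1\to X_n$ followed by $\varphi_n$, so
its homotopy fibre is $F_n\times T^1$. Hence $\varphi_{n+1}$ induces a map
$F_n\times T^1\to\Sigma F_n$ between homotopy fibres over $M_n$, and this map has the same homotopy
fibre as $\varphi_{n+1}$. For $0\le\theta\le\pi$ its formula comes from Proposition~\ref{cylinder}.
The other half follows from $\varphi_{n+1}\tau=\varphi_{n+1}$.
\end{proof}

\begin{example}\label{pairs}
A point $(v,\theta,\gamma)$ of $F_1$ determines the loop $s\mapsto\gamma(s)v\gamma(s)^{-1}$ in $S^2$.
This is a map $F_1\to LS^2$ of fibrations over $S^2$. Over $v$ it is the standard equivalence from
the space of paths in $S^3$ joining $1$ to $C_v$ to the space $\Omega(S^3/C_v)$. So $F_1\simeq LS^2$ and
$$\Omega M_2\simeq\Omega S^3\times\Omega\Sigma LS^2.$$

In this case the space itself can be identified. The map $\varphi_1$ has degree $\pm2$, so the
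Mayer--Vietoris sequence of Proposition~\ref{cylinder} gives $H_2(M_2)=\Z$ and
$H_3(M_2)=\Z^2\oplus\Z/2$, and no other reduced homology. The quotient $M_2/SU(2)=T^2/\pm1$ is a
$2$-sphere, the double mapping cylinder of $T^1\to T^1/\pm1$. Comparing Mayer--Vietoris sequences
shows that the quotient map $r:M_2\to S^2$ is an isomorphism on $H_2$.

A minimal cell structure for $M_2$ has the form $(S^2\vee S^3\vee S^3\vee S^3)\cup e^4$. After
changing the three $3$-spheres by multiples of the Hopf map $\eta$, we may assume that $r$ is null on
each of them. Since $r$ extends over $e^4$, the attaching map then has no $\eta$ component. Hence
$$M_2\simeq S^2\vee S^3\vee S^3\vee(S^3\cup_2e^4),$$
which desuspends the splitting in~\cite{BJS,Cr}. As $M_2$ is a retract of $M_n$ for $n\ge2$, the
homology of $\Omega M_n$ has $2$-torsion. So it is necessary to invert $2$ in part 2 of
Theorem~\ref{main}.
\end{example}

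\section{Homotopy Groups of $M_n(G)$}

We first compute the homology of $\Omega M_n$. Let $k$ be a field of characteristic different
from $2$. Write
$$H^*(X_n;k)=k[x_0]/(x_0^2)\otimes\Lambda(x_1,\dots,x_n),\qquad |x_0|=2,\quad|x_1|=\dots=|x_n|=1.$$
For $I\subset\{0,\dots,n\}$, let $x_I$ be the product of the $x_a$ with $a\in I$, in increasing order.
Let $R$ be the subalgebra spanned by the $x_I$ with $|I|$ even, and give $x_I$ the \emph{weight}
$|I|/2$.

Recall that a connected weight graded algebra is \emph{Koszul} if $\Ext^s(k,k)$ is concentrated in
weight $s$ for all $s$. In that case the algebra $\Ext^*(k,k)$ is generated by $\Ext^1(k,k)$;
see~\cite[Chapter 2]{PP}.

\begin{proposition}\label{koszul}
The algebra $H^*(M_n;k)$ is isomorphic to $R$, and $R$ is Koszul.
\end{proposition}

\begin{proof}
The first statement is a case of Baird's theorem~\cite{Ba}. Since $\R P^2$ is $k$-acyclic,
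$X_n/\tau\to M_n$ is an isomorphism in cohomology. So $H^*(M_n;k)=H^*(X_n;k)^\tau$, and this is $R$
because $\tau$ changes the sign of every $x_a$.

The algebra $R$ is a Veronese subalgebra of a Koszul algebra, and such algebras are known to be
Koszul. Here is a direct check. The elements $z_{ab}=x_ax_b$, for $0\le a<b\le n$, generate $R$. Order
them lexicographically. Call a word in them admissible if $b<c$ whenever $z_{ab}$ is directly
followed by $z_{cd}$. The admissible words correspond bijectively to the basis elements $x_I$ of $R$.

An inadmissible word $z_{ab}z_{cd}$ is zero if an index is repeated. Otherwise it equals, up to sign,
the admissible word $z_{a'b'}z_{c'd'}$ on the same four indices. Here $(a',b')<(a,b)$, since $a',b'$
are the two smallest of these indices and $a,b$ are not. These quadratic relations therefore reduce
every word to zero or, up to sign, to an admissible word. So the admissible words form a
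Poincar\'e--Birkhoff--Witt basis. By Priddy's theorem~\cite{Pr} (see also~\cite[Chapter 4]{PP}), an
algebra with such a basis is Koszul.
\end{proof}

\begin{theorem}\label{loops}
The algebra $H_*(\Omega M_n;k)$ is generated by classes of degrees $1$ and $2$. Its Poincar\'e series
is $1/Q_n(t)$.
\end{theorem}

\begin{proof}
Since $M_n$ is simply connected, Adams' theorem~\cite{Ad} identifies the algebra
$H_*(\Omega M_n;k)$ with the homology of the cobar construction on the $1$-reduced chains of $M_n$.
The filtration by word length is finite in each degree. It gives a convergent spectral sequence of
algebras whose second page is $\Ext_R(k,k)$, with the usual signs in the product.

A class in $\Ext^s$ dual to a tensor of cohomological degree $w$ has total degree $w-s$. Since the
augmentation ideal of $R$ starts in degree $2$, we have $w-s\ge s$. From the second page on,
differentials lower the total degree by one and raise $s$ by at least two.

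By Proposition~\ref{koszul}, the second page is generated by the classes dual to the $z_{ab}$. These
have $s=1$ and total degree $1$ or $2$. A differential on one of them would have $s\ge3$ and total
degree at most $1$, so it is zero. Hence the spectral sequence collapses, and lifts of these classes
generate $H_*(\Omega M_n;k)$.

With $z$ recording weight and $u$ recording degree, the Hilbert series of $R$ is
$$R(z,u)=\sum_{m\ge0}z^m\left[\binom n{2m}u^{2m}+\binom n{2m-1}u^{2m+1}\right].$$
Take the Euler characteristic of the bar complex of $R$ in each weight and degree. Since $\Ext^s$
has weight $s$, this gives
$$\sum_{s,w}(-z)^su^w\dim\Ext_R^{s,w}(k,k)=\frac1{R(z,u)}.$$
Now put $z=-1/t$ and $u=t$. The left side becomes the Poincar\'e series by total degree, and
$R(-1/t,t)=Q_n(t)$.
\end{proof}

The integral homology groups of $M_n$ and $\Omega M_n$ are finitely generated, and we have seen that
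the Betti numbers are the same for every $k$. So both spaces have free homology over $\Zh$.

Let $W$ be the wedge of $\binom n2$ copies of $S^2$ and $n$ copies of $S^3$. Define $f:W\to M_n$ as
follows. By the Hurewicz theorem, we can send the $2$-spheres to a basis of $H_2(M_n;\Zh)$. Send the
$3$-spheres to the coordinate axes $1\times\cdots\times S^3\times\cdots\times1$. The inclusion
$M_n\subset(S^3)^n$ shows that the axes span a direct summand of rank $n$ in $H_3(M_n;\Zh)$, and this
module is free of rank $n$. Thus $f$ is an isomorphism on $H_i(-;\Zh)$ for $i\le3$.

Call a simply connected $\Zh$-local space \emph{spherical} if its homology is free of finite type over
$\Zh$ and its Hurewicz map is onto in positive degrees. By Whitehead's theorem, these are exactly the
simply connected wedges of local spheres of finite type. A homotopy retract of a spherical space is
spherical.

\begin{proposition}\label{spherical}
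After localization away from $2$, the space $\Sigma\Omega M_n$ is spherical, and $f$ is onto on all
homotopy groups.
\end{proposition}

\begin{proof}
The localized map $f$ is $3$-connected. So $\Omega f$ is $2$-connected, and is onto on $H_i(-;k)$ for
$i\le2$. It induces a map of algebras, so by Theorem~\ref{loops} it is onto in all degrees. This holds
for $k=\mathbb F_p$ and every odd $p$, so $\Omega f$ is onto on homology with coefficients in $\Zh$.

By the James splitting, $\Sigma\Omega W$ is a wedge of spheres. Therefore a basis of
$\widetilde H_*(\Sigma\Omega M_n;\Zh)$ lifts to classes in $\Sigma\Omega W$ represented by maps of
spheres. These maps define $\sigma:S\to\Sigma\Omega W$, with $S$ a wedge of local spheres, such that
$(\Sigma\Omega f)\sigma$ is a homology isomorphism, and hence an equivalence. So $\Sigma\Omega M_n$ is
spherical and $\Sigma\Omega f$ has a right homotopy inverse.

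Finally, every map $S^i\to M_n$ factors through the evaluation $\Sigma\Omega M_n\to M_n$. By the
naturality of evaluation and the right inverse just found, it lifts to $W$ up to homotopy.
\end{proof}

\noindent{\it Proof of Theorem~\ref{main}.}
Part 1 follows from Theorem~\ref{fibre} by induction, and $F_1$ was identified in
Example~\ref{pairs}.

For part 2, localize away from $2$. The space $\Sigma F_j$ is a homotopy retract of
$\Sigma\Omega\Sigma F_j$, which is a homotopy retract of $\Sigma\Omega M_{j+1}$ by
Theorem~\ref{fibre}. By Proposition~\ref{spherical}, $\Sigma F_j$ is therefore a simply connected
wedge of spheres of finite type. By the Bott--Samelson theorem and Theorem~\ref{loops}, the number of
spheres of dimension $d+1$ in this wedge is the coefficient of $t^d$ in $1-Q_{j+1}(t)/Q_j(t)$.

Apply the Hilton--Milnor theorem to each factor in part 1. This gives
$$\Omega M_n\simeq\prod_{d\ge1}(\Omega S^{d+1})^{c_d}$$
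for some non-negative integers $c_d$. The Poincar\'e series of $\Omega S^{d+1}$ is $1/(1-t^d)$, so
Theorem~\ref{loops} gives $\prod_d(1-t^d)^{c_d}=Q_n(t)$. Hence $c_d=m_d(n)$.

Taking homotopy groups proves part 3 for $SU(2)$. The coverings in Remark~\ref{method} give it for
$SO(3)$ and $U(2)$.\hfill$\Box$

\medskip
Passing to classifying spaces defines a map
$$\Theta:M_n\to\mathcal M_n=Map_*^+(T^n,BSU(2))$$
to the null component of the space of pointed maps. It compares flat bundles with all bundles. Its
effect on $\pi_1$, for $SO(3)$ and $U(2)$, was studied in~\cite{TS}, and its rational effect
in~\cite{KTT}. We can now include the $p$-torsion for all $p\ge5$.

\begin{corollary}\label{maps}
Let $i\ge3$ and invert $6$. Then $\Theta$ and the inclusion $j:M_n\to(S^3)^n$ have the same kernel on
$\pi_i$. In particular the image of $\Theta_*$ is isomorphic to $\pi_i(S^3)^n\otimes\Z[\frac16]$.
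\end{corollary}

\begin{proof}
Tensor all homotopy groups with $\Z[\frac16]$. The loop space of $\mathcal M_n$ is the group
$Map_*(T^n,S^3)$. A Samelson product in this group is represented by a map $S^m\wedge T^n\to S^3$ that
factors through the commutator $S^3\wedge S^3\to S^3$. The commutator lies in $\pi_6(S^3)=\Z/12$, so it
becomes null. Hence all Whitehead products in $\mathcal M_n$ of classes of degree at least two vanish.
By localizing the universal cover of $\mathcal M_n$, we see that their composites with maps of spheres
vanish too.

By Hilton's theorem, $\pi_i(W)=A\oplus N$. Here $A=\pi_i(S^3)^n$ comes from the $3$-spheres, and $N$ is
spanned by classes that factor through a $2$-sphere or through an iterated Whitehead product. Since
$i\ge3$, every class in $\pi_i(S^2)$ factors through $\eta=\pm\frac12[\iota,\iota]$. So
$\Theta_*f_*(N)=0$.

Restriction to the $1$-skeleton of $T^n$ is a map $\mathcal M_n\to(\Omega BS^3)^n\simeq(S^3)^n$ whose
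composite with $\Theta$ is homotopic to $j$. Therefore
$$f_*(N)\subset\ker\Theta_*\subset\ker j_*.$$
The map $f_*$ is onto by Proposition~\ref{spherical}, and $j_*f_*$ restricts to an isomorphism on $A$.
Thus $\ker j_*=f_*(N)$, and the three groups are equal.
\end{proof}

For comparison, $\pi_i(\mathcal M_n)=\bigoplus_{l=1}^n\pi_{i+l-1}(S^3)^{\binom nl}$, with one summand
for each cell of $T^n$ of positive dimension. After inverting $6$, no non-zero class supported on the
cells of dimension $l\ge2$ comes from a family of flat bundles.

\begin{remark}\label{observations}
We add three comments on the range of the argument.
\begin{enumerate}
\item Let $G$ be compact and connected with universal cover $SU(2)^s\times\R^l$. By~\cite{Go},
$M_n^+(G)$ is covered by $(M_n)^s\times\R^{ln}$. So part 3 of Theorem~\ref{main} holds for $G$ with
$m_d(n)$ replaced by $s\,m_d(n)$. This includes $SO(4)$. Pettet and Souto~\cite{PS} showed that the
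commuting tuples in a reductive group deform onto those in a maximal compact subgroup, so it also
includes $SL_2(\mathbb C)$, $GL_2(\mathbb C)$, $SL_3(\R)$ and $SL_4(\R)$.

\item The unbased moduli space is the Kummer quotient $K_n=M_n/SU(2)=T^n/\pm1$. The space $K_{n+1}$ is
the double mapping cylinder of $K_n\leftarrow T^n\to K_n$, and $H^*(K_n;k)$ is spanned by the $x_I$ in
$R$ with $0\notin I$. The proofs of parts 1 and 2 of Theorem~\ref{main} apply once $S^2$, $x_0$ and the
$3$-spheres of $W$ are omitted. The spaces $F_j$ are replaced by the homotopy fibres of $T^j\to K_j$,
and $Q_n(t)$ by
$$\sum_{m\ge0}(-1)^m\binom n{2m}t^m=\prod_{l=1}^{\lfloor n/2\rfloor}\Bigl(1-t\cot^2\frac{(2l-1)\pi}{2n}\Bigr).$$
Related questions for $p$-completed infra-nilmanifolds are studied in~\cite{CL}.

\item Let $G$ be simple of rank $r\ge2$, and let $n\ge2$. The rational cohomology of $M_2^+(G)/G$ is
$\Q[y]/(y^{r+1})$, that of a weighted projective space (see~\cite{AGG}). By Baird's
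description~\cite{Ba}, it is an algebra retract of $H^*(M_n^+(G);\Q)$. Its $\Ext$ algebra is not
generated by $\Ext^1$, so $H^*(M_n^+(G);\Q)$ is not Koszul. Thus the groups in item 1 are exactly the
compact connected groups to which our method applies.
\end{enumerate}
\end{remark}

\section{Explicit Computations}

The multiplicities can be read off from the roots of $Q_n$. For $n\ge1$ the function
$$h_n(\theta)=n\theta+\arctan(\tan^3\theta)$$
increases from $0$ towards $(n+1)\pi/2$ on $[0,\pi/2)$. For $1\le l\le\lceil n/2\rceil$, let $\theta_l$
be the solution of $h_n(\theta)=(2l-1)\pi/2$, and put $\lambda_l=\cot^2\theta_l$. Then
$\lambda_1>\lambda_2>\dots>0$.

\begin{proposition}\label{roots}
We have $Q_n(t)=(1+t)\prod_l(1-\lambda_lt)$ and, with $\mu$ the M\"obius function,
$$m_d(n)=\frac1d\sum_{e\mid d}\mu(d/e)\Bigl((-1)^e+\sum_{l=1}^{\lceil n/2\rceil}\lambda_l^e\Bigr).$$
\end{proposition}

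\begin{proof}
By the binomial theorem,
$$Q_n(\tan^2\theta)=\mathrm{Re}\bigl[(1+i\tan\theta)^n(1+i\tan^3\theta)\bigr],$$
which is a positive multiple of $\cos h_n(\theta)$. So the numbers $1/\lambda_l$ are distinct roots of
$Q_n$. Also $Q_n(-1)=\sum_a(-1)^a\binom na=0$. Since $Q_n$ has degree $\lceil n/2\rceil+1$ and constant
term $1$, the factorization follows. Taking logarithms in Definition~\ref{def} now gives
$\sum_{d\mid e}d\,m_d(n)=(-1)^e+\sum_l\lambda_l^e$, and M\"obius inversion gives the formula.
\end{proof}

The first values are
$$\begin{array}{c|l|rrrrr}
n&Q_n(t)/(1+t)&m_1&m_2&m_3&m_4&m_5\\ \hline
1&1-t&0&1&0&0&0\\
2&1-2t&1&2&2&3&6\\
3&1-4t+t^2&3&6&16&45&144\\
4&1-7t+4t^2&6&18&84&402&2100\\
5&1-11t+11t^2-t^3&10&45&320&2376&19008
\end{array}$$
In general $m_1(n)=\binom n2$, in agreement with the rank of $\pi_2$ found in~\cite{AGG}. For commuting
triples in any of the three groups, Theorem~\ref{main} gives
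$$\pi_i(M_3^+(G))\otimes\Zh=\left\{\begin{array}{ll}
\Zh^3&i=2\\
\Zh^9&i=3\\
\Zh^{16}&i=4\\
\Zh^{45}&i=5\\
\Zh^{144}\oplus(\Z/3)^9&i=6.
\end{array}\right.$$

\begin{corollary}
Let $n\ge2$ and let $G$ be $SU(2)$, $U(2)$ or $SO(3)$.
\begin{enumerate}
\item For $d\ge1$, the rank of $\pi_{d+1}(M_n^+(G))$ is $m_d(n)+m_{d/2}(n)$ if $d\equiv2\pmod4$, and is
$m_d(n)$ otherwise. As $d\to\infty$ it is asymptotic to $\lambda_1^d/d$. Here $\lambda_1>1$, and
$\lambda_1\sim4n^2/\pi^2$ as $n\to\infty$.
\item For an odd prime $p$, the group $\pi_i(M_n^+(G))$ has $p$-torsion if and only if $i\ge2p$. In that
case it has at least $m_{i-2p+2}(n)$ summands $\Z/p$.
\end{enumerate}
\end{corollary}

\begin{proof}
The rational homotopy of $S^{d+1}$ has rank one in degree $d+1$ and, for odd $d$, in degree $2d+1$. It
vanishes in all other degrees. This gives the ranks. Since $h_n(\pi/4)>\pi/2$ we have $\lambda_1>1$, so
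the term $\lambda_1^d/d$ dominates in Proposition~\ref{roots}. The equation $h_n(\theta_1)=\pi/2$ gives
$\theta_1\sim\pi/(2n)$.

By Serre's calculation, no sphere has $p$-torsion in its homotopy below degree $2p$, and
$\pi_{d+2p-2}(S^{d+1})$ has a summand $\Z/p$ for $d\ge2$. It remains to see that $m_d(n)>0$. Parts 1
and 2 of Theorem~\ref{main} give $m_d(n)\ge m_d(2)$. The latter is positive by the table for $d\le2$.
For $d\ge3$ it equals $\frac1d\sum_{e\mid d}\mu(d/e)2^e$, the number of binary Lyndon words of length $d$.
\end{proof}

Finally we give the Whitehead products over $\Q$.

\begin{proposition}
The Lie algebra $\pi_*(\Omega M_n)\otimes\Q$ has generators $b_{ij}$ of degree $1$, for
$1\le i<j\le n$, and $a_i$ of degree $2$, for $1\le i\le n$. A complete set of relations is
\begin{align*}
[b_{ij},b_{kl}]-[b_{ik},b_{jl}]+[b_{il},b_{jk}]&=0\qquad(i<j<k<l),\\
[a_i,b_{jk}]-[a_j,b_{ik}]+[a_k,b_{ij}]&=0\qquad(i<j<k).
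\end{align*}
\end{proposition}

\begin{proof}
For the standard metric on $S^2\times T^n$, a product of harmonic forms is harmonic. The
$\tau$-invariant harmonic forms therefore form a subalgebra of the de Rham algebra of $X_n/\tau$, and
its inclusion is a quasi-isomorphism. Formality descends from $\R$ to $\Q$, and $X_n/\tau\to M_n$ is a
rational cohomology isomorphism. So $M_n$ is formal.

By Berglund's theorem~\cite{Be}, the homotopy Lie algebra of a simply connected formal space of finite
type with Koszul cohomology is the Koszul dual Lie algebra. Its generators are dual to the weight one
part of the cohomology, with degree lowered by one. Its relations are the image of the dual of the
multiplication into weight two. Let $b_{ij}$ be dual to $x_ix_j$ and $a_i$ to $x_0x_i$. The three
factorizations of $x_ix_jx_kx_l$ into two generators give the first relation, and those of
$x_0x_ix_jx_k$ give the second.
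\end{proof}

\end{document}
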